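# Haar wavelets solve the ICA problem for very sparse Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the orthonormal transform that best decouples a symmetric α-stable Lévy process of small index. The process is observed through $N$ consecutive local averages, and the criterion is the mutual information between the transform coefficients. We prove that there is an absolute constant $\alpha_0>0$ such that, for every $\alpha\le\alpha_0$ and every power of two $N$, the Haar basis is the unique global minimizer among all orthonormal bases containing the constant vector. No localization, self-similarity or tree structure is assumed of the competing bases. The result is stable: every nearly optimal basis is close to an unbalanced Haar basis. Numerical experiments by Pad and Unser had suggested that the Haar basis is optimal for all $\alpha\le1$. We show that this fails for $\alpha=1$ and for slightly smaller indices, by a positive amount per sample.

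## I. Introduction

A Gaussian process has an optimal representation: its Karhunen–Loève transform makes the coefficients independent. Unser, Tafti, Sun, Amini and Kirshner [1], [2] embedded the classical Gaussian models in a family of sparse processes driven by white Lévy noise. In the conclusion of [2], the authors ask whether the non-Gaussian members of this family also have optimal representations. Independent component analysis (ICA) [3] gives the question a precise form: find the orthonormal basis that minimizes the mutual information between the coefficients. The same basis minimizes the rate of high-resolution transform coding with separately coded coefficients.

Experiments have long pointed to wavelets. Wavelet-like functions emerge from natural images [4] and from the ICA of simple jump processes [5]. The closest earlier work is that of Pad and Unser [6], who studied sampled stable AR(1) and Lévy processes. They reduced the criterion to a product of $\ell_\alpha$ quasi-norms and proved that operator-like wavelets outperform the DCT asymptotically for every $\alpha<2$. Gradient descent with $N=64$ led them to suggest that the Haar basis is the exact solution for Lévy processes with $\alpha\le1$. Their theorem compares two fixed transforms and does not assert optimality.

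Other rigorous results answer different questions. Bénichou and Saito [7] solved the ICA problem for a single random spike, where the solution is not a wavelet basis. The papers [8], [9] give rates of wavelet approximation for Lévy models. Cheon and Shader [10] proved that the Haar matrix has the fewest nonzero entries among orthogonal matrices with a full column. Such a count gives no control for $\alpha>0$, where a basis function may have a long tail of small values at little cost. To our knowledge, no wavelet basis has been proved to be the exact ICA of a Lévy process.

The contributions of this paper are the following.

- **Exact optimality.** For all $\alpha\le\alpha_0$, with $\alpha_0$ independent of the block length, the Haar basis is the unique minimizer (Theorem 1).
- **Stability.** The excess mutual information of a basis controls its squared distance from a tree basis, with a constant independent of the dimension (Theorem 1).
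- **Failure near the Cauchy case.** The Haar basis is not optimal for $\alpha=1$, nor for nearby indices. This also holds for the point samples used in [6] (Theorem 2).

The constant $\alpha_0$ is not computed. The positive result is proved for local averages, for which the Haar coefficients are those of the continuous-time process. We do not prove it for point samples.

Section II states the results. Section III establishes two sum rules that hold for every orthonormal basis and force most basis functions of a good transform to resemble Haar functions. Section IV assembles these functions into a tree and shows that errors decay from fine scales to coarse ones. Section V completes the proof of optimality, and Section VI gives the counterexample.

## II. Model and main results

### A. Stable innovations and the ICA criterion

Let $s$ solve $\mathrm Ds=w$ with $s(0)=0$, where $w$ is symmetric α-stable white noise:
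$$\mathbb E\,e^{\mathrm i\langle w,\varphi\rangle}=\exp\Big(-\int|\varphi|^\alpha\Big).$$
We observe the averages of $s$ over $N\ge2$ consecutive unit intervals, starting at time $t_0\ge0$. A row of an orthogonal transform is identified with a real function $h$ that is constant on each unit interval of $[0,N]$ and vanishes elsewhere. Its coefficient is $y=\langle s(t_0+\cdot),h\rangle$. The criterion is
$$\mathcal I=\sum_{n=1}^N\operatorname{Ent}(y_n)-\operatorname{Ent}(y_1,\dots,y_N),$$
where Ent is differential entropy. The last term does not depend on the transform.

We take the last row to be constant; Corollary 1 removes this restriction. The other rows form an orthonormal basis $h_1,\dots,h_{N-1}$ of the space $\mathcal V_N$ of such functions with zero mean. For $h\in\mathcal V_N$, the primitive $F(x)=\int_{-\infty}^xh$ is supported in $[0,N]$, and $y=-\langle w(t_0+\cdot),F\rangle$ is a stable variable of scale $\|F\|_\alpha$. As in [6], it follows that
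$$\mathcal I=\text{const}+\frac1\alpha\sum_{n=1}^{N-1}\log\int|F_n|^\alpha. \tag{1}$$

### B. Tree bases

Split an interval into two pieces of lengths $a$ and $b$. Up to sign, there is one unit-norm, zero-mean function $\psi$ that is constant on each piece and vanishes elsewhere. Its primitive $T$ is a tent of height $p=\sqrt{ab/(a+b)}$. The two endpoints and the splitting point are its *knots*. When $a=b$ we call $\pm\psi$ a *Haar atom*, whatever its position and length.

Splitting $[0,N]$ recursively at integers, down to unit intervals, produces a *tree basis* of $\mathcal V_N$. These are the unbalanced Haar bases of [11]. The Haar basis is the case in which every split is even. Bases are considered up to signs and order.

Define the *width* $m(h)$ of a unit-norm function by
$$\int|F|^\alpha=\gamma\,m(h)^{1+\alpha/2},\qquad \gamma=\frac{2^{-\alpha}}{1+\alpha}.$$
The width of a Haar atom is its length. Write $m_n=m(h_n)$ and
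$$\Delta=\sum_{n=1}^{N-1}\log\frac{m_n}4+\log N.$$
Then $\mathcal I=\text{const}+(\frac1\alpha+\frac12)\Delta$, and $\Delta=0$ for the Haar basis.

### C. Main results

**Theorem 1.** *There are absolute constants $\alpha_0,c>0$ with the following property. Let $0<\alpha\le\alpha_0$ and $N\ge2$. For every orthonormal basis $(h_n)$ of $\mathcal V_N$ there is a tree basis $(\psi_n)$ such that*
$$\Delta\ge c\sum_n\|h_n-\psi_n\|_2^2 .$$
*In particular,*
$$\prod_{n=1}^{N-1}\int|F_n|^\alpha\ \ge\ \Big(\frac4{1+\alpha}\Big)^{N-1}N^{-1-\alpha/2}.$$
*Equality holds in the last inequality if and only if $N$ is a power of two and $(h_n)$ is the Haar basis.*

**Corollary 1.** *Let $\alpha\le\alpha_0$ and let $N$ be a power of two. For all sufficiently large $t_0$, the Haar matrix is the unique minimizer of $\mathcal I$ among all $N\times N$ orthogonal matrices.*

**Theorem 2.** *There is $\alpha_1<1$ such that every $\alpha\in(\alpha_1,2]$ has the following property, for some $c(\alpha)>0$. For all sufficiently large powers of two $N$, some orthonormal basis of $\mathcal V_N$ has mutual information at least $c(\alpha)N$ below that of the Haar basis. The same holds when local averages are replaced by point samples.*

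## III. Two sum rules

Until the end of Section V we assume $\alpha\le1/2$. The letters $c,C$ denote positive absolute constants, and $\|\cdot\|$ is the $L_2$ norm.

*Rescaling by $\ell$* replaces $h$ by $\sqrt\ell\,h(\ell\,\cdot)$. It preserves inner products and divides widths by $\ell$. We write $h^\circ$ for $h$ rescaled to width one.

### A. The logarithmic energy

For a compactly supported step function $f$, let $R_f(t)=\int f(x)f(x+t)\,dx$ and set
$$Q(f)=\int_0^\infty\big(\mathbf 1_{t<1}\|f\|^2-R_f(t)\big)\frac{dt}t-\|f\|^2,\qquad
\mathcal H(f)=\frac12\int_0^1\|f-f(\cdot+t)\|^2\frac{dt}t .$$
Up to normalization, $Q$ is the quadratic form of the logarithmic Laplacian [12]. Direct computation gives $Q(\mathbf 1_{[0,1]})=0$. Rescaling a unit-norm function by $\ell$ adds $\log\ell$ to $Q$. Define
$$q(h)=Q(h^\circ)-\log4=Q(h)+\log\frac{m(h)}4 .$$

**Lemma 1 (First sum rule).** *Every orthonormal basis of $\mathcal V_N$ satisfies $\Delta=\sum_nq(h_n)$.*

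*Proof.* The trace of $Q$ on the span of the $N$ unit indicators is zero. The normalized constant contributes $-\log N$ to this trace. Hence $\sum_nQ(h_n)=\log N$. ∎

The same argument in dimension two applies to the function $\psi$ of Section II-B. When $a+b=1$, it gives
$$Q(\psi)=-2\log p,\qquad q(\psi)=\Big(2-\frac{\alpha}{1+\alpha/2}\Big)\log\frac1{2p}\ge0. \tag{2}$$
The second quantity vanishes only for Haar atoms.

**Lemma 2.** *Let $E$ be a compactly supported, continuous, piecewise-linear function, and let $f=E'$.*

(a) *For $A>0$, $\big|\int_A^\infty R_f(t)\,dt/t\big|\le2\|E\|\|f\|/A$. Hence $Q(f)\ge\mathcal H(f)-\|f\|^2-2\|E\|\|f\|$.*

(b) *For $0<\rho<1$, $\|f\|^2\log(1/\rho)\le4\mathcal H(f)+4\|E\|^2/\rho^2$.*

(c) *Let $K_t$, $0<t<1$, be compactly supported Lipschitz functions with $|K_t|\le t$ and $\|K_t'\|^2\le\langle K_t',f\rangle$. Then*
$$\int_0^1\langle K_t',f\rangle\frac{dt}t\le32\,\mathcal H(f)+16\|E\|_1 .$$

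*Proof.* For (a), integrate by parts using $R_f=-R_E''$ and $|R_E'|\le\|E\|\|f\|$.

Let $\Gamma_r$ be the moving average over length $r$. Jensen's inequality and Fubini's theorem give
$$\int_0^1\|f-\Gamma_rf\|^2\,\frac{dr}r\le2\mathcal H(f).$$
For (b), integrate $\|f\|^2\le2\|f-\Gamma_rf\|^2+8\|E\|^2/r^2$ against $dr/r$ over $[\rho,1]$.

For (c), put $x=\langle K_t',f\rangle$. We have $|\langle K_t',\Gamma_r^2f\rangle|\le4t\|E\|_1/r^2$ and $\|f-\Gamma_r^2f\|\le2\|f-\Gamma_rf\|$. Thus $x\le2\sqrt x\,\|f-\Gamma_rf\|+4t\|E\|_1/r^2$, and so
$$x\le4\|f-\Gamma_rf\|^2+8t\|E\|_1/r^2 .$$
Take $r=t^{1/4}$ and integrate. ∎

Suppose that $h$ has norm one and width one. Then $\int|F|^{\alpha/2}|h|\le1$, so $|F|\le1$, and therefore $\|F\|_1\le1$ and $\|F\|\le1$. Apply Lemma 2, taking for $K_t$ the function $F$ clipped at $\pm t$. This gives
$$q(h)\ge\mathcal H(h)-C,\qquad \int h^2\log\frac1{|F|}\le C\big(1+\mathcal H(h)\big). \tag{3}$$

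For such an $h$, the function $v=|F|^{\alpha/2}/\sqrt\gamma$ has norm one. Define the *flatness defect* $\sigma(h)=-2\log\langle v,|h|\rangle\ge0$, and extend it to other widths by rescaling. Then
$$\big\||h|-v\big\|^2\le\sigma(h). \tag{4}$$

### B. A determinant inequality

The second rule interpolates between Hadamard's inequality and an $\ell_1$ determinant bound of the type due to Schinzel [13]. We differentiate at the Hilbertian endpoint, as in Hirschman's entropy argument [14].

For each $n$, choose a scale $\ell_n>0$ and an interval $I_n\subset[0,N]$ with integer endpoints, possibly empty. Write $F_n=G_n+E_n$, where $E_n$ is obtained by replacing $F_n$ on $I_n$ by its chord. Let $g_n=G_n'$ and $e_n=E_n'$. After rescaling by $\ell_n$, define
$$P_n=\|g_n\|_1+\int|E_n|^{\alpha/2}|e_n|,\qquad X_n=\int e_n^2\log\frac1{|E_n|},$$
$$r_n=\log(m_n/\ell_n)-2\log P_n-\alpha X_n .$$

**Lemma 3 (Second sum rule).** *For every such choice, $\Delta\ge\sum_nr_n$.*

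*Proof.* We work in the original coordinates. For $\operatorname{Re}z>-1$, set
$$\Phi_{n,z}(t)=\int_0^t\big|u/\sqrt{\ell_n}\big|^{\alpha z/2}du,\qquad F_{n,z}=G_n+\Pi_n\Phi_{n,z}(E_n).$$
Here $\Pi_n$ is linear interpolation at the integers that are not interior to $I_n$. Note that $F_{n,0}=F_n$.

Let $D(z)=\det[F_{n,z}(k)]_{n,k=1}^{N-1}$ and $\phi(x)=\sup_{\operatorname{Re}z=x}\log|D(z)|$. The function $D$ is analytic and bounded on closed vertical strips. By the three-lines theorem, $\phi$ is convex.

In terms of values at the integers, the form $\int|F'|^2$ has the tridiagonal matrix $(-1,2,-1)$, whose determinant is $N$. Interpolation does not increase this form, and the two terms of $F_{n,z}$ are orthogonal for it. Hadamard's inequality gives
$$\phi(x)\le-\frac12\log N+\frac12\sum_n\log\Big(\|g_n\|^2+\int\big|E_n/\sqrt{\ell_n}\big|^{\alpha x}e_n^2\Big).$$
Equality holds at $x=0$, by orthonormality. The right side has derivative $-\frac\alpha2\sum X_n$ there. Comparing left difference quotients and using convexity, we obtain
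$$\phi(1)\ge-\frac12\log N-\frac\alpha2\sum_nX_n .$$

Now let $\operatorname{Re}z=1$. Decompose $G_n$ and $E_n$ into the components of their level sets. Applying $\Pi_n$ to an interval indicator gives a unimodal function with values in $[0,1]$, which is a mixture of interval indicators with total weight at most one. By the coarea formula, row $n$ is therefore a superposition of interval indicator vectors, with complex weights of total mass at most $\sqrt{\ell_n}P_n/2$.

A square matrix whose rows are interval indicators has determinant $0$ or $\pm1$. Indeed, differencing turns it into a reduced incidence matrix of a directed graph. Multilinearity yields $\phi(1)\le\sum_n\log(\sqrt{\ell_n}P_n/2)$. The two bounds on $\phi(1)$ prove the lemma. ∎

For the choice $I_n=\emptyset$ and $\ell_n=m_n$, we have $P_n^2=\gamma e^{-\sigma(h_n)}$. By (3),
$$r_n\ge\sigma(h_n)-C\alpha\big(1+\mathcal H(h_n^\circ)\big). \tag{5}$$
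For small $\alpha$, a good basis must therefore consist mostly of functions with small flatness defect.

### C. Flat functions of low energy

**Lemma 4.** *For every $\tau>0$ there is $\delta(\tau)\in(0,\tau]$ with the following property. Let $h\in\mathcal V_N$ have norm one, and suppose that $\alpha\le\delta(\tau)$ and $\sigma(h)\le\delta(\tau)$. Then $q(h)\ge-\tau$. Moreover, either $q(h)>\delta(\tau)$, or $h$ is within distance $\tau$ of a Haar atom of length $m(h)$.*

*Proof.* We use a special case of the Garsia–Rodemich rearrangement inequality [15]. If $A,A'$ partition an interval and $\kappa\ge0$ is nonincreasing, then
$$\iint_{A\times A'}\kappa(|x-y|)\,dx\,dy\ \ge\ \int_0^{|A|}\!\!\int_0^{|A'|}\kappa(a+a')\,da'\,da. \tag{6}$$
To see this, count each pair at its right point $x$. Let $a(x)$ and $a'(x)$ be the measures of the two sets to the left of $x$. A point $x\in A$ contributes at least $\int_0^{a'(x)}\kappa(a(x)+u)\,du$, and symmetrically for $x\in A'$. Integrating gives (6). For $\kappa(t)=1/t$, equality forces $A$ and $A'$ to be intervals, up to null sets.

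Consider a sequence of functions $h$ of width one along which $\alpha\to0$, $\sigma\to0$ and $\limsup q\le0$. It suffices to find a subsequence along which $q\to0$ and the distance to the Haar atoms of length one tends to zero.

By (3), both $\mathcal H(h)$ and $\int h^2\log(1/|F|)$ are bounded. Put
$$S=\{|F|>\alpha\},\qquad A=S\cap\{h\ge0\},\qquad A'=S\setminus A,\qquad g=\mathbf 1_A-\mathbf 1_{A'} .$$
The energy of $h$ outside $S$ tends to zero. The measure of $S$ is bounded, and $v\to1$ uniformly on $S$. By (4), $\|h-g\|\to0$, and hence $|S|\to1$.

List the components $J_i$ of $S$ by decreasing length, and pass to a subsequence with $|J_i|\to l_i$ for every $i$. On a component of length at most $r$ we have $|F|\le\alpha+\sqrt r$. These components therefore have total length at most $C/\log(1/r)+o(1)$, so $\sum l_i=1$. Since $\int_{J_i}h=0$, the measures of $A_i=A\cap J_i$ and $A_i'=A'\cap J_i$ both tend to $l_i/2$.

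Define $Q_\rho$ by replacing $1/t$ in $Q$ with $\kappa(t)=\min(1/t,1/\rho)$, where $0<\rho<1$. Then $Q_\rho\uparrow Q$ as $\rho\downarrow0$. For fixed $\rho$, we have $Q_\rho(h)-Q_\rho(g)\to0$. Indeed, $R_h-R_g\to0$ uniformly, and the tails of the two integrals are controlled by Lemma 2(a) and by $\|g\|_1$.

Let $\pi:S\to[0,|S|]$ be the increasing map that closes the gaps of $S$. Then
$$Q_\rho(g)-Q_\rho(\mathbf 1_{[0,|S|]})=\frac12\iint_{S\times S}\big[\kappa(|\pi x-\pi y|)-g(x)g(y)\kappa(|x-y|)\big]dx\,dy .$$
The integrand is nonnegative. Keeping only pairs of opposite signs, we bound the right side below by
$$2\sum_i\iint_{A_i\times A_i'}\kappa(|x-y|)\,dx\,dy+\kappa(|S|)\sum_{i\ne j}|A_i||A_j'| .$$
Apply (6), pass to the limit, and then let $\rho\to0$. This gives
$$\liminf Q(h)\ge\log4+\tfrac14\Big(1-\sum_il_i^2\Big).$$
Consequently $q\to0$ and $l_1=1$.

Translate $J_1$ so that it starts at zero. The functions $h$ are then tight in space. They are also tight in frequency, because $\mathcal H(h)$ is bounded and its Fourier multiplier tends to infinity. A subsequence converges in $L_2$ to a zero-mean function with values $\pm1$ on $[0,1]$ and $Q\le\log4$. By the equality case of (6), this limit is a Haar atom. ∎

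## IV. Emergence of a multiresolution structure

Fix a small $\varepsilon>0$, to be chosen in Section V, and put $\tau=\varepsilon^3$. The constants $c,C$ do not depend on $\varepsilon$. Call $n$ *good* if $\sigma(h_n)\le\tau$ and $\|h_n-\chi_n\|\le\tau$ for some Haar atom $\chi_n$ of length $m_n$. Let $B$ be the number of indices that are not good.

### A. Construction of the tree

We construct a family of *cells*. These are intervals with integer endpoints, any two of which are nested or have disjoint interiors. The family contains $[0,N]$ and its unit intervals. The *children* of a cell are its maximal proper subcells.

Certain good indices, forming a set $\mathcal R$, will be assigned distinct cells $I_n$. These indices and cells are called *regular*. The other cells of length greater than one are *irregular*. A cell is *defective* if it is irregular or is a child of an irregular cell.

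**Lemma 5.** *For sufficiently small $\varepsilon$, this can be done so that:*

(a) *Each regular cell $I_n$ has exactly two children. Its endpoints and splitting point are within $50\varepsilon m_n$ of the corresponding knots of $\chi_n$.*

(b) *There are at most $CB$ indices outside $\mathcal R$, and at most $CB$ defective cells.*

*Proof. Step 1: pairs of atoms.* Let $\chi,\chi'$ belong to distinct good indices, with lengths $m\le m'\le2m/\varepsilon$. Use coordinates in which $\chi$ is supported on $[0,2]$, and let $\Theta(x)=(1-|x-1|)_+$. Let $a'<c'<b'$ be the knots of $\chi'$. From $|\langle\chi,\chi'\rangle|\le2\tau$ we get
$$|2\Theta(c')-\Theta(a')-\Theta(b')|\le\varepsilon^2 .$$
At most two of the knots lie in $(0,2)$. Hence one of the following holds:

- (i) $\Theta\le\varepsilon^2$ at all three knots of $\chi'$.
- (ii) $m'<2m$ and, up to reflection, $c'=2-t$ and $|a'-2t|\le\varepsilon^2$, with $0<t\le\frac13+\varepsilon^2$.

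In both cases, every knot of $\chi'$ is at distance at least $\frac13-\varepsilon$ from the centre of $\chi$. The centre of $\chi'$ is at distance at least $\frac23-\varepsilon$ from it.

*Step 2: construction.* Initially the integers $0,\dots,N$ are all *free*. Process the good indices in order of nondecreasing width. At step $n$, *protect* all points

- within $\varepsilon m_n$ of an endpoint of $\chi_n$, or
- within $\varepsilon m_k$ of a knot of a later atom $\chi_k$ with $m_k\le3m_n$.

The *core* of $n$ is the maximal unprotected interval around the centre of $\chi_n$. By Step 1, it contains $[\frac23+7\varepsilon,\frac43-7\varepsilon]$ in the coordinates of $\chi_n$. Remove all free points in the core. The interval $I_n$ between the nearest remaining free points becomes a cell. At the end, add $[0,N]$ if it is not yet a cell.

We claim that, just before step $n$, each knot of $\chi_n$ has a free point within distance $\varepsilon m_n$. It follows that step $n$ removes at least one point, and that $I_n$ extends at most $\varepsilon m_n$ beyond the support of $\chi_n$.

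We prove the claim by induction. Let $x$ be a knot of $\chi_n$. The atom jumps at $x$ by at least $m_n^{-1/2}$, whereas $h_n$ jumps only at $0,\dots,N$. Thus some such integer $x_0$ lies within $2\tau^2m_n$ of $x$.

Consider the moment when exactly the atoms shorter than $m_n/3$ have been processed. If $x_0$ is not free, it lies in a cell $I_k$ whose endpoints are free, with $m_k<m_n/3$. If $m_k\le\varepsilon m_n/2$, an endpoint of $I_k$ is within $\varepsilon m_n$ of $x$. Otherwise (i) applies, and $x$ lies at depth at most $\varepsilon^2m_k$ in the support of $\chi_k$. Again an endpoint of $I_k$ is within $\varepsilon m_n$ of $x$. This free point is protected at every remaining step before $n$, which proves the claim.

*Step 3: counting.* At each step, designate one removed point within $\varepsilon m_n$ of the centre of $\chi_n$. Call all other interior integers *surplus*. There are exactly $B$ surplus points.

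Say that $n$ is *crossed* if its core does not contain $[100\varepsilon,2-100\varepsilon]$ in its own coordinates. Then (ii) holds for a later atom $\chi'$, with $t\ge46\varepsilon$. Let $y$ be a free point within $2\varepsilon$ of $2$; it survives step $n$.

The point $y$ lies in the core of $\chi'$. Indeed, in the coordinates of $\chi'$ it lies to the right of the centre, at
$$1+\frac{t}{2-3t}+O(\varepsilon)\le\frac43+O(\varepsilon).$$
By Step 1, it could be outside the core only if $t=\frac13+O(\varepsilon)$ and a later atom $\chi''$ had an endpoint at $\frac43+O(\varepsilon)$. By (ii), both $\chi''$ and $\chi_n$ would then be supported on $[-\frac23,\frac43]$, up to $O(\varepsilon)$. This contradicts their near-orthogonality.

Hence $y$ is removed at a step $k$ after $n$ and no later than that of $\chi'$. It is not the designated point of that step. If $\chi_k=\chi'$, this follows from $|y-c'|\ge44\varepsilon$. Otherwise the centre of $\chi_k$ is at distance at least $\frac23-\varepsilon$ from $c'$, while $|y-c'|\le\frac13+3\varepsilon$. So $y$ is surplus, and $m_k/2\le m_n\le m_k$.

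Only boundedly many nearly orthogonal atoms with lengths in this range can have an endpoint near $y$. Therefore at most $CB$ indices are crossed.

Declare $n$ regular if it is not crossed and its step removes exactly one point. Then (a) holds. A step that removes $r$ points creates a cell with $r+1$ children and uses $r-1$ surplus points. If the root is added at the end, its children are separated by surplus points. This gives (b). ∎

### B. Propagation of errors across scales

For $n\in\mathcal R$, let $\psi_n$ be the two-step function associated with the children of $I_n$, and let $T_n$ be its tent. The $\psi_n$ are exactly orthonormal. Choose signs so that $T_n\ge0$ and $h_n$ is close to $\psi_n$. Put
$$f_n=h_n-\psi_n,\qquad U_n=F_n-T_n .$$
The following quantities are computed after rescaling by $|I_n|$.

| Symbol | Definition | Meaning |
|---|---|---|
| $d_n$ | $\Vert f_n\Vert$ | distance to the tree function |
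| $\mathcal H_n$ | $\mathcal H(f_n)$ | roughness of the error |
| $\lambda_n$ | $\int_{I_n^c}\lvert F_n\rvert^\alpha$ | cost of the tail |
| $b_n$ | $\int_{I_n^c}\lvert F_n\rvert$ | mass of the tail |
| $z_n$ | $d_n^2+\lambda_n$ | size of the perturbation |

Lemma 5(a) and (4) give
$$d_n^2\le C\varepsilon,\qquad \lambda_n\le C\big(\sigma(h_n)+d_n^2\big),\qquad z_n\le C\varepsilon. \tag{7}$$
Integrating inward from infinity shows that $|F_n|^{1+\alpha/2}\le2d_n\sqrt{\lambda_n}\le z_n$ outside $I_n$. Hence
$$\|U_n\|_\infty\le C\sqrt{z_n},\qquad b_n\le z_n^{1/3}\lambda_n. \tag{8}$$

Give each cell $K$ a weight $a_K$. Set $a_K=1$ if $K$ is defective, $a_K=d_n^2+b_n$ if $K=I_n$ is not defective, and $a_K=0$ otherwise. Define
$$M_n=\sum_{|K|\le|I_n|,\ \operatorname{dist}(K,I_n)\le20|I_n|}\Big(\frac{|K|}{|I_n|}\Big)^{1/4}a_K .$$
In particular, $d_n^2+b_n\le M_n$.

Nested regular cells differ in length by a factor of at least $1.9$. Each $K$ therefore contributes to boundedly many $M_n$ per octave of $|I_n|$. Summing geometric series gives, for every $\eta>0$,
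$$\sum_{\mathcal R}M_n\le C\sum_Ka_K,\qquad \sum_{\mathcal R}\min(M_n,\eta)\le C\sum_K\min\big(a_K,\sqrt{\eta a_K}\big). \tag{9}$$

The next lemma bounds the deviation of a basis function from its tent by tails, squared errors and defects at finer or equal scales. It is what makes exact optimality possible.

**Lemma 6.** *Rescale so that $|I_n|=1$, and let $3I_n$ be the concentric interval of length three. Then*
$$\sup_{3I_n}|U_n|+\sup_{x,y\in3I_n}\frac{|U_n(x)-U_n(y)|}{|x-y|^{1/4}}\le CM_n .$$

*Proof.* Subdivide the original unit intervals dyadically, and tile both half-lines outside $[0,N]$ by dyadic grids of all scales. Treat all these intervals as regular cells whose basis function is exactly their Haar atom. This preserves orthonormality and adds no weight.

Write $I=I_n$ and $M=M_n$. Rescale all functions by the same factor so that $|I|=1$, and index them by their regular cells. Let $L$ be the total length of the defective cells counted in $M$. Then
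$$L^{1/4}\le M. \tag{10}$$
For $r\le1$, the maximal cells of length at most $r$ tile the line. A tile shorter than $r/3$ has an irregular parent and is defective. The other tiles will be called *$r$-tiles*.

Let $\Omega(r)$ be the set of points within distance $15-10r$ of $I$. Call a cell $K$ *admissible* if $|K|\le1$ and $K\subset\Omega(|K|)$. Subcells of admissible cells are admissible. Define
$$W=\sup\big\{|J|^{-1/4}|F_J(x)|:\ J\text{ regular and admissible},\ x\in\Omega(|J|)\setminus\operatorname{int}J\big\}.$$
This is finite, since the added cells contribute zero.

*Step 1: coefficients of the error.* Let $J,K$ be regular and admissible, with $|K|\le|J|$. We claim that
$$|\langle f_J,\psi_K\rangle|\le C|J|^{-1/2}|K|^{1/4}W+|K|^{-1/4}M. \tag{11}$$
For $K\ne J$, orthogonality gives
$$\langle f_J,\psi_K\rangle=-\langle\psi_J,h_K\rangle-\langle f_J,f_K\rangle .$$
The first term is a combination of the values of $F_K$ at the knots of $J$, with coefficients $O(|J|^{-1/2})$. None of these knots is interior to $K$. The second term has modulus at most $d_Jd_K\le|K|^{-1/4}M$. For $K=J$, use $\langle f_J,\psi_J\rangle=-d_J^2/2$.

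*Step 2: deviation from a chord.* Let $K_0$ be admissible, with $|K_0|\le r\le|J|$. Then $U_J$ differs from its chord on $K_0$ by at most
$$C\big(|J|^{-1/2}r^{3/4}W+r^{1/4}M\big). \tag{12}$$
To prove this, descend from $K_0$ towards a given point. Passing through a regular cell $K$ changes the value of the chord at that point by at most $|K|^{1/2}|\langle f_J,\psi_K\rangle|$. By (11), these changes form a geometric series. If we reach an irregular cell $K$, we stop. The remaining deviation is then at most $|K|^{1/2}\le r^{1/4}M$, by Cauchy–Schwarz and (10).

*Step 3: the bound on $W$.* Take $J,x$ as in the definition of $W$, and put $r=\theta|J|$ for a small absolute $\theta$. If $L>r$, then (10) gives $|F_J(x)|\le C|J|^{1/2}\le C\theta^{-1/4}|J|^{1/4}M$.

Otherwise, moving from $x$ away from $J$, we meet an $r$-tile $K_0$ within distance $L$. It is admissible and lies outside $J$, so $F_J=U_J$ there. The supremum of an affine function on an interval is at most $C$ times its mean absolute value. Moreover,
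$$\int_{J^c}|F_J|=|J|^{3/2}b_J\le|J|^{5/4}M .$$
Together with (12) and $\sqrt L\le r^{1/4}M$, this gives
$$|J|^{-1/4}|F_J(x)|\le C\theta^{-1}M+C\theta^{3/4}W .$$
Choosing $\theta$ small yields $W\le CM$.

*Step 4: the Hölder bound.* Take $J=I$. Steps 2 and 3 give $|U_I|\le CM$ on $\Omega(1)$.

Let $K$ be a cell of length at most one that meets $3I$. Ascend from $K$ through regular parents of length at most one, as far as possible, ending at $K^*$. If $|K^*|\ge1/3$, the chord of $U_I$ on $K^*$ has slope at most $CM$ in modulus. Otherwise $K^*$ is defective, and the slope is at most $|K^*|^{-1/2}\le|K^*|^{-3/4}M$.

By (11), each intermediate parent $K'$ changes the slope by at most $C|K'|^{-3/4}M$. The slope on $K$ is therefore at most $C|K|^{-3/4}M$. With (12), the oscillation of $U_I$ on $K$ is at most $C|K|^{1/4}M$.

Finally, a subinterval of $3I$ of length $r\le1$ meets boundedly many $r$-tiles. What remains consists of boundedly many intervals of length at most $\min(L,r)$. On each of these, the oscillation is at most $\sqrt{\min(L,r)}\le r^{1/4}M$. ∎

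### C. The sum rules near a tree function

**Lemma 7.** *Let $n\in\mathcal R$, and define $r_n$ using the cell $I_n$ and the scale $\ell_n=|I_n|$. Then*
$$q(h_n)\ge\mathcal H_n-CM_n, \tag{13}$$
$$r_n\ge c\lambda_n-CM_n-C\alpha\mathcal H_n, \tag{14}$$
$$d_n^2+b_n\le\omega(z_n)(\mathcal H_n+\lambda_n+M_n), \tag{15}$$
*where $\omega(z)=C/\log(1/z)$ and $\omega(0)=0$.*

*Proof.* Rescale so that $|I_n|=1$, and drop the index. Let $p$ be the height of $T$, and let $u=\sup_I|U|$. Then $p$ is close to $1/2$, $u$ is small by (8), and Lemma 6 gives $u+\|U\|_1\le CM$.

Since $|F|\ge(T-u)_+$ on $I$, we have $m^{1+\alpha/2}\ge(2p)^\alpha+\lambda-Cu$. As $2p\le1$, it follows that
$$\log m\ge2\log(2p)+c\lambda-CM. \tag{16}$$

*Proof of (13).* Let $c_j$ be the jumps of $\psi$ at its knots $x_j$. The bilinear form of $Q$ satisfies
$$Q(f,\psi)=-\frac12\sum_jc_j\int U'(x)\operatorname{sgn}(x-x_j)\big(1+\log|x-x_j|\big)\,dx .$$
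Integrate by parts, using $U-U(x_j)$ on $|x-x_j|<1$ and $U$ elsewhere. Lemma 6 and the bound on $\|U\|_1$ give $|Q(f,\psi)|\le CM$.

Also $d^2\le M$ and $\|U\|^2\le\|U\|_\infty\|U\|_1\le CM$. By Lemma 2(a), $Q(f)\ge\mathcal H(f)-CM$. Now expand $Q(\psi+f)$ and use (2) and (16).

*Proof of (14).* The function $g$ is the orthogonal projection of $h$ onto the zero-mean functions supported in $I$. Thus $\|g-\psi\|\le d$. Since $|\psi|\ge1/2$ on $I$, we have $|g|\le\operatorname{sgn}(\psi)g+C(g-\psi)^2$. Integration gives
$$\|g\|_1\le2p+4u+Cd^2 .$$
Treating $I$ and its complement separately gives $\int|E|^{\alpha/2}|e|\le2u+d\sqrt\lambda$. Hence
$$2\log P\le2\log(2p)+C\big(M+d\sqrt\lambda\big).$$
The term $Cd\sqrt\lambda$ is absorbed by half of the term $c\lambda$ in (16), at a cost of $Cd^2$.

To bound $X$, clip $E$ at $\pm t$ and replace the result on $I$ by its chord. Call this function $K_t$. The derivative $K_t'$ is constant on $I$, so it is orthogonal to $g$ and to $\psi$. Since $e$ is also constant on $I$,
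$$\langle K_t',f\rangle=\langle K_t',e\rangle=\int_{|E|<t}e^2\ge\|K_t'\|^2 .$$
Lemma 2(c), applied to $U$, gives $X\le C(\mathcal H(f)+M)$. This proves (14).

*Proof of (15).* By (8), $\|U\|^2\le C\sqrt z\,M$. Apply Lemma 2(b) with $\rho=z^{1/8}$, and use $b\le z^{1/3}\lambda$. ∎

## V. Optimality of the Haar basis

### A. Proof of Theorem 1

Put $\Delta_+=\max(\Delta,0)$ and
$$Z=B+\sum_{n\notin\mathcal R}\mathcal H(h_n^\circ)+\sum_{n\in\mathcal R}(\mathcal H_n+\lambda_n+M_n).$$
This is finite. We shall prove that $Z\le C\Delta_+$. For small $\eta>0$, define
$$\mathcal T_\eta=\{n\in\mathcal R:M_n\le\eta\},\qquad S_\eta=\sum_{n\notin\mathcal T_\eta}\sigma(h_n)+\sum_{n\in\mathcal T_\eta}\lambda_n .$$
At most $CZ/\eta$ indices lie outside $\mathcal T_\eta$.

*Step 1: reduction to $B$ and $S_\eta$.* By (7), (9), (15) and Lemma 5,
$$\sum_{\mathcal R}M_n\le C\sum_Ka_K\le CB+C\omega(C\varepsilon)Z .$$
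Lemma 1, with (3) and (13), bounds the sum of all the $\mathcal H$ terms in $Z$ by $\Delta_++CB+C\sum M_n$. By (7), $\sum\lambda_n\le C(S_\eta+\sum M_n)$.

Now fix $\varepsilon$ so small that the resulting multiple of $\omega(C\varepsilon)Z$ can be absorbed. We obtain, for every $\eta$,
$$Z\le C(\Delta_++B+S_\eta). \tag{17}$$

*Step 2: small errors are negligible.* Split the last sum in (9) into two parts. By (15), the nondefective regular cells with $z_n\le\sqrt\eta$ contribute at most $\omega(\sqrt\eta)Z$.

The remaining cells of nonzero weight number at most $CZ/\sqrt\eta$, because $\sum z_n\le Z$. Their total weight is at most $CZ$. By Cauchy–Schwarz, they contribute at most $C\eta^{1/4}Z$. Therefore
$$\sum_{n\in\mathcal T_\eta}M_n\le\omega_1(\eta)Z,\qquad \omega_1(\eta)=C\big(\omega(\sqrt\eta)+\eta^{1/4}\big), \tag{18}$$
and $\omega_1(\eta)\to0$ as $\eta\to0$.

*Step 3: the second sum rule controls $S_\eta$.* Apply Lemma 3, using (14) for $n\in\mathcal T_\eta$ and (5) for all other $n$. For regular $n$, we have $\mathcal H(h_n^\circ)\le C(1+\mathcal H_n)$, since $m_n$ and $|I_n|$ are comparable. With (18), this gives
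$$S_\eta\le C\Delta_++C\Big(\omega_1(\eta)+\frac\alpha\eta\Big)Z. \tag{19}$$

*Step 4: the first sum rule controls $B$.* Let $\delta=\delta(\tau)$ be given by Lemma 4. Take parameters $0<\eta_2\le\eta_1$ and $\theta>0$. Set $\delta'=\min(\delta,\delta(\theta))$, and assume $\alpha\le\delta'$. We sort the terms of $\Delta=\sum q(h_n)$ into three classes.

- The indices in $\mathcal T_{\eta_1}$ contribute at least $-C\omega_1(\eta_1)Z$, by (13) and (18).
- At most $S_{\eta_2}/\delta'$ of the other indices have $\sigma(h_n)>\delta'$. Each contributes at least $-C$, by (3).
- Each remaining index contributes at least $-\theta$, and more than $\delta$ if it is not good, by Lemma 4.

No index in $\mathcal T_{\eta_1}$ is counted in $B$. Consequently,
$$\delta B\le\Delta_++C\Big(\omega_1(\eta_1)+\frac\theta{\eta_1}\Big)Z+\frac{C}{\delta'}S_{\eta_2}. \tag{20}$$

*Step 5: conclusion.* Insert (19) and (20) in (17), with $\eta=\eta_2$:
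$$Z\le\frac{C}{\delta\delta'}\Delta_++C\left[\frac{\omega_1(\eta_1)}\delta+\frac\theta{\delta\eta_1}+\frac{\omega_1(\eta_2)+\alpha/\eta_2}{\delta\delta'}\right]Z .$$
Choose $\eta_1$, then $\theta$, then $\eta_2$, and finally $\alpha_0\le\min(\delta',1/2)$, so that the coefficient of $Z$ on the right is at most $1/2$. None of these choices depends on $N$ or on the basis. Thus $Z\le C\Delta_+$.

If $\Delta\le0$, then $Z=0$. Every index is then regular and every $d_n$ vanishes, so $(h_n)$ is a tree basis. By Lemma 1 and (2), $\Delta\ge0$, with equality exactly when every split is even. This identifies the Haar basis.

In general, refine the irregular cells to obtain a binary tree. Match the new tree functions arbitrarily with the indices outside $\mathcal R$. Then
$$\sum_n\|h_n-\psi_n\|^2\le\sum_{\mathcal R}M_n+CB\le CZ\le C\Delta .$$
The product inequality is a restatement of $\Delta\ge0$. ∎

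### B. Proof of Corollary 1

In this proof, constants may depend on $N$ and $\alpha$. For a general row, put $F(x)=\int_x^Nh$. The integral in (1) becomes
$$t_0|F(0)|^\alpha+\int_0^N|F|^\alpha,$$
and the sum runs over all $N$ rows. By compactness, $\int_0^N|F|^\alpha$ lies between two positive constants.

We have $\sum_nF_n(0)^2=N$. Order the rows so that $|F_N(0)|$ is largest, and let $\beta=\max_{n<N}|F_n(0)|$. A plane rotation makes the last row constant and moves every row by at most $C\beta$.

By subadditivity of $|\cdot|^\alpha$, the original sum of logarithms exceeds the rotated one by at least
$$\log(1+ct_0\beta^\alpha)-C\beta^\alpha .$$
For large $t_0$, this is positive for all $0<\beta\le\sqrt N$. Every minimizer therefore has a constant row, and Theorem 1 applies. ∎

## VI. Failure of optimality near the Cauchy case

We now prove Theorem 2. It suffices to find a rotation of finitely many Haar functions that strictly lowers $\sum\log\|F_n\|_\alpha$. Repeating it on every dyadic block of a fixed size then gives a gain proportional to $N$.

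For point samples, $\int|F|^\alpha$ in (1) is replaced by $\sum_k|F(k)|^\alpha$. Dilate the functions involved by a large power of two. The Riemann sums converge, so the gain persists.

### A. Indices greater than one

Let $T$ and $T'$ be the primitives of the Haar atoms on $[0,2]$ and $[0,1]$; we dilate by two to obtain elements of $\mathcal V_4$. Rotate them into $T\cos t+T'\sin t$ and $T'\cos t-T\sin t$. For $\alpha>1$, the derivative of the criterion at $t=0$ is
$$\frac{\int T^{\alpha-1}T'}{\int T^\alpha}-\frac{\int (T')^{\alpha-1}T}{\int (T')^\alpha}\ \le\ \frac1{\sqrt2}-\frac{1+1/\alpha}{\sqrt2}\ <\ 0 .$$

### B. The Cauchy case

For $\alpha=1$, we shall gain at second order by perturbing many scales around one dyadic point. Continuity in $\alpha$ then supplies $\alpha_1<1$.

We work with primitives on $[-2^n,2^n]$ and the inner product $\int F'G'$. Let $R_j$, $L_j$ and $P_j$ be the positive, symmetric, unit-norm tents on $[0,2^j]$, $[-2^j,0]$ and $[-2^j,2^j]$, respectively. The functions $R_j,L_j$ for $1\le j\le n$, together with $P_n$, are primitives of Haar basis functions. We have
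$$P_{j-1}=\frac{P_j}{\sqrt2}-\frac{R_j+L_j}2,\qquad L_j\le\sqrt2P_j,\qquad \mu_j:=\int R_j=2^{3j/2-2}.$$
Let $\mathcal X_j$ be the span of $P_j$ and of all $R_i,L_i$ with $i\le j$. These spaces are nested.

*The perturbation.* Fix $0<l<1$, $0<A<1/\sqrt2$ and an integer $k<n$. Start with $\tilde P_0=P_0$, and write $D_j=\tilde P_j-P_j$. Given the new basis of $\mathcal X_{j-1}$, the three functions
$$R_j-\tfrac12D_{j-1},\qquad L_j-\tfrac12D_{j-1},\qquad P_j+\tfrac1{\sqrt2}D_{j-1}$$
are orthonormal. Together with the previously constructed $\tilde R_i,\tilde L_i$, they form an orthonormal basis of $\mathcal X_j$.

For $j>k$, take these three functions as $\tilde R_j,\tilde L_j,\tilde P_j$. For $j\le k$, first rotate them by the exponential of $t$ times an antisymmetric matrix, chosen so that
$$\begin{aligned}
\tilde R_j&=R_j-\tfrac12D_{j-1}+t(AL_j-P_j)+O(t^2),\\
\tilde L_j&=L_j-\tfrac12D_{j-1}-t(AR_j+lP_j)+O(t^2),\\
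D_j&=\tfrac1{\sqrt2}D_{j-1}+t(R_j+lL_j)+O(t^2).
\end{aligned}$$
Here $t>0$ is small. The remainders may depend on $k,l,A$, but not on $n$. To first order, $D_j$ is a positive combination of the $R_i$ and $L_i$ with $i\le\min(j,k)$.

*An exact identity.* Let $\Lambda(F)=\int\operatorname{sgn}(x)F(x)\,dx$, and put
$$\rho_j=\Lambda(\tilde R_j),\qquad \rho_j'=-\Lambda(\tilde L_j),\qquad v_j=\Lambda(D_j)=\Lambda(\tilde P_j).$$
Parseval's identity for $\Lambda$ on $\mathcal X_j$ and on $\mathcal X_{j-1}$ gives $\rho_j^2+\rho_j'^2=2\mu_j^2+v_{j-1}^2-v_j^2$. Hence
$$\rho_j\rho_j'=\mu_j^2+\tfrac12(v_{j-1}^2-v_j^2)-\tfrac12(\rho_j-\rho_j')^2. \tag{21}$$
For $j\le k$, put $\beta_j=\frac43(1-l)(1-4^{-j})$. The recursions give
$$v_j=t\beta_j\mu_j+O(t^2),\qquad \rho_j-\rho_j'=-t\mu_j\big(2A+\beta_{j-1}/\sqrt8\big)+O(t^2).$$

*The levels $j\le k$.* For small $t$, the function $\tilde R_j$ is negative on $(-2^j,0]$. It is positive on $(0,2^j)$, except on a short interval next to zero. There it forms a negative triangle, of height $t2^{(j-1)/2}+O(t^2)$ and slope $2^{-j/2}+O(t)$. The same description holds for $\tilde L_j$ after reflection, with the height multiplied by $l$. Therefore
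$$\|\tilde R_j\|_1=\rho_j+2t^2\mu_j+O(t^3),\qquad \|\tilde L_j\|_1=\rho_j'+2l^2t^2\mu_j+O(t^3).$$
By (21),
$$\log\frac{\|\tilde R_j\|_1\|\tilde L_j\|_1}{\mu_j^2}=\kappa_jt^2+O(t^3),$$
where
$$\kappa_j=2+2l^2+\frac12\Big(\frac{\beta_{j-1}^2}8-\beta_j^2\Big)-\frac12\Big(2A+\frac{\beta_{j-1}}{\sqrt8}\Big)^2 .$$
As $j\to\infty$, $l\to0$ and $A\to1/\sqrt2$, this tends to
$$2-\frac79-\frac{16}9=-\frac59 .$$
Fix $l$ and $A$ for which $\lim_j\kappa_j<0$. Then $\sum_{j\le k}\kappa_j\to-\infty$ as $k\to\infty$.

*The remaining levels.* For $j>k$, we have $D_{j-1}=2^{-(j-1-k)/2}D_k$. The negative part of $D_k$ has height $O(t^2)$ and is confined to distance $O(t)$ from zero. It follows that
$$\|\tilde R_j\|_1-\rho_j=O(2^{-j/2}t^3),$$
and likewise for $\tilde L_j$. By (21), the total contribution of these levels is at most
$$\sum_{j>k}\frac{v_{j-1}^2}{2\mu_j^2}+O(t^3)=\frac{v_k^2}{15\mu_k^2}+O(t^3)\le t^2+O(t^3).$$
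Finally, $\|\tilde P_n\|_1/\|P_n\|_1\to1$ as $n\to\infty$.

Choose $k$ with $\sum_{j\le k}\kappa_j<-2$, then $t$ small, and then $n$ large. The criterion strictly decreases, which proves Theorem 2. ∎

## VII. Conclusion

For stable Lévy processes of small index, the optimal representation sought in [2] exists, is unique, and is the Haar basis at every dyadic block length. Localization, the two-step shape and the dyadic tree all follow from the minimization of mutual information. This exact optimality is lost before the Cauchy index is reached.

The sharp threshold remains unknown, as does whether the set of indices for which the Haar basis is optimal is an interval. Exact optimality for point samples, and for the operator-like wavelets of higher-order or stationary CARMA models, is also open.
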